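# A short proof of the Möbius formula for $h$-polynomials of nestohedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila Ramirez, Carrillo and González D'León proved that the Möbius function of the poset of weighted hypergraphs computes the $h$-polynomial of every nestohedron. We prove this in about a page, starting from the definitions. A count of faces expresses the relevant polynomial through restrictions to proper vertex subsets, and these cancel in an alternating sum over edge sets. We also recover both of their recurrences, and show that the first needs only the subsets of an edge cover.

## 1. The theorem

A *hypergraph* $H$ on a finite nonempty set $V$ is a finite set of labelled *edges*, each a nonempty subset of $V$. Repeated edges and one-element edges are allowed. A subset $G\subseteq H$ is a hypergraph on the same set $V$. For $I\subseteq V$, the *restriction* $H|_I$ has vertex set $I$ and consists of the edges contained in $I$.

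A nonempty set $J\subseteq V$ is *connected* if, whenever it is split into two nonempty parts, some edge of $H|_J$ meets both. Let $\mathcal B(H)$ be the family of connected sets. Its maximal members, the *components*, form a partition $H_{\max}$ of $V$. Put $\kappa(H)=|H_{\max}|$, and call $H$ connected if $\kappa(H)=1$.

Let $\Delta_J\subset\mathbb R^V$ be the convex hull of the standard basis vectors indexed by $J$. The *nestohedron* of $H$ and its *$h$-polynomial* are

$$
P_H=\sum_{J\in\mathcal B(H)}\Delta_J,
\qquad
h_H=\sum_{F}(t-1)^{\dim F},
$$

where $F$ runs over the nonempty faces of $P_H$, including $P_H$ itself. For the restriction to the empty vertex set, the polytope is a point and $h=1$. We write $[k]=1+t+\dots+t^{k-1}$.

A *weighting* $w$ of $H$ assigns to each component $C$ an integer $w(C)$ with $0\le w(C)<|C|$. Put $|w|=\sum_C w(C)$. The poset $\mathbb{WH}(V)$ consists of the pairs $(H,w)$, with $(G,u)\le(H,w)$ if $G\subseteq H$ and

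$$
0\le w(C)-\sum_{D\in G_{\max},\ D\subseteq C}u(D)<\kappa(G|_C)
\qquad\text{for all }C\in H_{\max}.
\tag{1}
$$

Its minimum is $\hat0=(\varnothing,0)$. Let $\mu$ be its Möbius function, and set

$$
M_H=\sum_{w\text{ a weighting of }H}\mu\bigl(\hat0,(H,w)\bigr)\,t^{|w|}.
$$

**Theorem 1** ([1, Theorem 1.6]). *For every hypergraph $H$, we have $h_H=(-1)^{|H|}M_H$.*

### Previous work

When $H$ is a forest graph, the relevant part of $\mathbb{WH}(V)$ is the weighted bond poset of González D'León and Wachs [3]. They established the formula for paths and stars, and conjectured it for forests.

The general theorem is due to Avila Ramirez, Carrillo and González D'León [1], and theirs is the only earlier proof I know. It has three ingredients:

1. The theorem of Postnikov, Reiner and Williams [5, Corollary 8.4] that $h_H$ enumerates $\mathcal B(H)$-forests by descents.
2. A sign-reversing involution on triples (subhypergraph, forest, root), which cuts and grafts subtrees. One must check that it produces valid forests, is an involution, and preserves a corrected descent statistic [1, Sections 3–4].
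3. A product decomposition of lower intervals in $\mathbb{WH}(V)$ and, for one of the recurrences, a description of its upper ideals [1, Lemma 2.5].

### What is new

The proof below uses none of these ingredients. It also needs no nested sets, and does not use that $P_H$ is simple.

The new observation is that the identity for which [1] builds its involution is an alternating sum of instances of Postnikov's face recurrence [4, Theorem 7.11], once that recurrence is written in a form valid for disconnected hypergraphs. This form is Lemma 2. I claim no novelty for that lemma, and closely related sums appear in [2, Section 5]. It is proved here directly from the Minkowski sum, so no result about nestohedra is assumed. The last step, summing the Möbius recursion over weightings, follows an idea of [3] and [1, Proposition 2.7].

Section 2 is the whole proof of Theorem 1. Section 3 derives the two recurrences of [1] and a new refinement of the first. Section 4 translates the results into the language of building sets.

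## 2. The proof

Suppose $V$ is partitioned into sets $C$ so that each edge of $G$ lies in one part. Then so does each connected set, and $P_G$ is the Cartesian product of the polytopes $P_{G|_C}$. Hence

$$
h_G=\prod_C h_{G|_C}.
\tag{2}
$$

**Lemma 2.** *For every hypergraph $G$ on $V$,*

$$
t^{\kappa(G)}h_G=\sum_{I\subseteq V}(t-1)^{|V\setminus I|}\,h_{G|_I}.
\tag{3}
$$

*Proof.* By (2), both sides factor over the components of $G$. So assume $G$ is connected, which means that $\Delta_V$ is one of the summands of $P_G$.

For $c\in\mathbb R^V$, let $Q^c$ denote the face of a polytope $Q$ on which $\langle c,\cdot\rangle$ is largest. For $q\in Q$ and $r\in R$, the point $q+r$ lies in $(Q+R)^c$ exactly when $q\in Q^c$ and $r\in R^c$. Thus $(Q+R)^c=Q^c+R^c$, and this face determines $Q^c$.

Given $c$, let $S$ be the set of $v\in V$ for which $c_v$ is largest, and let $I=V\setminus S$. If $J$ meets $S$, then $\Delta_J^c=\Delta_{J\cap S}$. The members of $\mathcal B(G)$ that miss $S$ form $\mathcal B(G|_I)$. Therefore

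$$
P_G^c=Q_S\times F,
\qquad\text{where}\quad
Q_S=\sum_{\substack{J\in\mathcal B(G)\\ J\cap S\ne\varnothing}}\Delta_{J\cap S}\subset\mathbb R^S,
\quad
F=(P_{G|_I})^{c|_I}\subset\mathbb R^I.
$$

So the pair $(S,F)$ determines the face $P_G^c$. Conversely, the face determines $\Delta_V^c=\Delta_S$, hence $S$, and then $F$ by projection. Every pair consisting of a nonempty $S$ and a nonempty face $F$ of $P_{G|_I}$ occurs: choose $c|_I$ to select $F$, and let $c$ be a sufficiently large constant on $S$.

Finally, $\dim Q_S=|S|-1$, since $Q_S$ has $\Delta_S$ as a summand and has constant coordinate sum. Summing over faces gives

$$
h_G=\sum_{I\subsetneq V}(t-1)^{|V\setminus I|-1}h_{G|_I}.
$$

Multiply by $t-1$ and add $h_G$ to both sides. ∎

**Lemma 3.** *If every vertex lies in an edge of $H$, then*

$$
\sum_{G\subseteq H}(-1)^{|G|}\,[\kappa(G)]\,h_G=0.
$$

*Proof.* Subtract $h_G$ from both sides of (3) and divide by $t-1$:

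$$
[\kappa(G)]\,h_G=\sum_{I\subsetneq V}(t-1)^{|V\setminus I|-1}h_{G|_I}.
\tag{4}
$$

It therefore suffices to show that $\sum_{G\subseteq H}(-1)^{|G|}h_{G|_I}=0$ for each $I\subsetneq V$. Choose an edge $e\in H$ not contained in $I$. Adding $e$ to $G$, or removing it, reverses the sign and leaves $G|_I$ unchanged. ∎

**Proof of Theorem 1.** Let $\delta(H)$ be $1$ if $H$ has no edges and $0$ otherwise. For $G\subseteq H$, put

$$
Z(G,H)=\prod_{C\in H_{\max}}[\kappa(G|_C)].
$$

We show that, for every $H$,

$$
\sum_{G\subseteq H}(-1)^{|G|}h_G\,Z(G,H)=\delta(H)
\tag{5}
$$

and

$$
\sum_{G\subseteq H}M_G\,Z(G,H)=\delta(H).
\tag{6}
$$

Since $Z(H,H)=1$, the theorem then follows by induction on $|H|$.

By (2), the left side of (5) is the product over $C\in H_{\max}$ of the sums

$$
\sum_{G\subseteq H|_C}(-1)^{|G|}[\kappa(G)]\,h_G .
$$

If $H|_C$ has no edge, then $C$ is a single vertex and this sum is $1$. Otherwise every vertex of $C$ lies in an edge, and the sum is $0$ by Lemma 3. This proves (5).

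By the definition of $\mu$, every weighting $w$ of $H$ satisfies

$$
\sum_{(G,u)\le(H,w)}\mu\bigl(\hat0,(G,u)\bigr)=\delta(H).
$$

Multiply by $t^{|w|}$ and sum over $w$. For fixed $(G,u)$ with $G\subseteq H$, condition (1) says that $w(C)=\sum_{D\subseteq C}u(D)+j_C$ with $0\le j_C<\kappa(G|_C)$. Every choice of the integers $j_C$ gives a weighting, because

$$
w(C)\le\sum_{D\subseteq C}(|D|-1)+\kappa(G|_C)-1=|C|-1,
$$

where $D$ runs over the components of $G$ inside $C$. So $\mu(\hat0,(G,u))$ receives the coefficient $t^{|u|}Z(G,H)$. Summing over $u$ and $G$ proves (6). ∎

## 3. The recurrences

For $G\subseteq H$, the *contraction* $H/G$ has vertex set $G_{\max}$. It has one edge for each $e\in H\setminus G$, namely the set of components of $G$ that $e$ meets.

**Corollary 4** ([1, Proposition 5.1]). *If $H$ is connected and has at least one edge, then*

$$
h_H=\sum_{G\subsetneq H}(-1)^{|H|-|G|-1}[\kappa(G)]\,h_G
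\tag{7}
$$

*and*

$$
h_H=\sum_{\varnothing\ne G\subseteq H}(-1)^{|G|-1}h_{H/G}\prod_{C\in G_{\max}}[\,|C|\,].
\tag{8}
$$

*Proof.* Equation (7) is Lemma 3, solved for the term $G=H$.

Equation (8) says that a left inverse is also a right inverse. Regard $Z$ and

$$
A(L,G)=(-1)^{|G\setminus L|}h_{G/L}
$$

as square matrices over $\mathbb Z[t]$, indexed by the subsets of $H$. Their entries are $0$ unless the first index is contained in the second.

Fix $L\subseteq K\subseteq H$. The map $G\mapsto G/L$ is a bijection from the sets between $L$ and $K$ to the subsets of $K/L$. The components of $G/L$ and $K/L$ are the images of those of $G$ and $K$, with the same inclusions, so $Z(G,K)=Z(G/L,K/L)$. Thus (5), applied to $K/L$, says that $(AZ)(L,K)$ is $1$ if $L=K$ and $0$ otherwise.

So $AZ$ is the identity matrix, and hence so is $ZA$. Its $(\varnothing,H)$ entry is

$$
\sum_{G\subseteq H}\Bigl(\prod_{C\in G_{\max}}[\,|C|\,]\Bigr)(-1)^{|H\setminus G|}h_{H/G}=0.
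$$

Solving for the term $G=\varnothing$ gives (8). ∎

The cancellation in Lemma 3 needs only one edge through each vertex. This gives a refinement of (7).

**Corollary 5.** *Let $H$ be any hypergraph, and let $K\subseteq H$ be a set of edges covering $V$. Then*

$$
[\kappa(H)]\,h_H=\sum_{\varnothing\ne D\subseteq K}(-1)^{|D|-1}\,[\kappa(H\setminus D)]\,h_{H\setminus D}.
$$

*Proof.* Sum (4) for $G=H\setminus D$ over all $D\subseteq K$, with sign $(-1)^{|D|}$. For each $I\subsetneq V$, choose $e\in K$ not contained in $I$. Adding $e$ to $D$, or removing it, cancels the terms for that $I$ in pairs. ∎

For the complete graph on $n\ge2$ vertices, a smallest cover gives $2^{\lceil n/2\rceil}-1$ terms, whereas (7) has $2^{\binom n2}-1$. For the path on four vertices, the two end edges give

$$
h=2\,[2]\,(1+3t+t^2)-[3]\,(1+t)=1+6t+6t^2+t^3,
$$

the $h$-polynomial of the three-dimensional associahedron.

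## 4. Translation to building sets

The results of [1] are also stated for building sets. We check that those statements are special cases of the ones above.

A *building set* $\mathcal B$ on $V$ is a family of nonempty subsets that contains all singletons and is closed under unions of intersecting members. Let $h_{\mathcal B}$ be the $h$-polynomial of $\sum_{J\in\mathcal B}\Delta_J$. The set $E(\mathcal B)$ of *struts* consists of the nonsingleton members that are not a union of two smaller intersecting members. For building sets on $V$, write $\mathcal A\le\mathcal B$ if $E(\mathcal A)\subseteq E(\mathcal B)$. In that case $\mathcal B/\mathcal A$ denotes the family of connected sets of the hypergraph contraction of $\mathcal B$ by $\mathcal A$.

First, $\mathcal B(H)$ is the smallest building set containing the edges of $H$. Indeed, singletons, edges and unions of intersecting connected sets are connected. Conversely, a connected set $J$ can be grown from one vertex by repeatedly adding an edge of $H|_J$ that meets the part already built. Three facts follow.

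* **We have $\mathcal B(E(\mathcal B))=\mathcal B$.** By induction on size, every member of $\mathcal B$ is obtained from struts and singletons by unions of intersecting sets.

* **The map $\mathcal A\mapsto E(\mathcal A)$ is a bijection from $\{\mathcal A:\mathcal A\le\mathcal B\}$ to the subsets of $E(\mathcal B)$.** It is injective by the first fact. Given $G\subseteq E(\mathcal B)$, put $\mathcal A=\mathcal B(G)\subseteq\mathcal B$. Each member of $G$ is a strut of $\mathcal B$, hence of $\mathcal A$. There are no other struts of $\mathcal A$, since deleting one would leave a smaller building set containing $G$.

* **We have $\mathcal B/\mathcal A=\mathcal B\bigl(E(\mathcal B)/E(\mathcal A)\bigr)$.** The quotient map $V\to\mathcal A_{\max}$ sends members of $\mathcal A$ to singletons, and unions of intersecting sets to unions of intersecting sets. So both sides are the smallest building set containing the images of the struts of $\mathcal B$.

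Now take $H=E(\mathcal B)$. Theorem 1 gives $h_{\mathcal B}=(-1)^{|E(\mathcal B)|}M_{E(\mathcal B)}$. For connected $\mathcal B$ with $|V|>1$, Corollary 4 gives

$$
h_{\mathcal B}
=\sum_{\mathcal A<\mathcal B}(-1)^{|E(\mathcal B)|-|E(\mathcal A)|-1}[\kappa(\mathcal A)]\,h_{\mathcal A}
=\sum_{\substack{\mathcal A\le\mathcal B\\ E(\mathcal A)\ne\varnothing}}(-1)^{|E(\mathcal A)|-1}h_{\mathcal B/\mathcal A}\prod_{C\in\mathcal A_{\max}}[\,|C|\,].
$$

Together with (2) and the value $1$ on a single vertex, either recurrence determines every $h_{\mathcal B}$, by induction on the number of vertices and then on the number of struts. This is [1, Theorem 1.7].
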